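\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\LARGE\bf Coherence of free fields and their mapping tori}\\

{\small
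\begin{quote}
\noindent {\em Abstract.}
We consider the skew field generated by finitely many noncommutative rational functions.
It need not be free, and the algebra generated by the same functions need not be finitely presented.
We show that the skew field is nevertheless always finitely presented.
We then prove the same statement for subfields of the mapping torus of any automorphism of a free field,
which gives an analogue of the Feighn--Handel theorem for the skew fields attached to surface groups and free-by-cyclic groups.
Both results hold over any base field, and both come from generic flatness theorems for bimodules.
\end{quote} }

\section{Introduction}
This paper is about the rational relations that hold among finitely many elements of a skew field.
Fix a commutative field $k$; all rings and skew fields will be $k$-algebras, and subfields need not be commutative.
We call a skew field {\bf finitely presented} if it is a universal localization of a finitely presented algebra
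(see Section \ref{sec:loc}). Informally, this says that finitely many relations imply all of the others,
provided that we may invert any nonsingular matrix. Borrowing a word from group theory, we call a skew field
{\bf coherent} if each of its finitely generated subfields is finitely presented.
Commutative fields are coherent by the Hilbert basis theorem, but a finitely presented skew field can fail to be coherent (Example \ref{wreath}).

The first case to consider is the {\bf free field} $\cU$, the universal field of fractions of a free algebra,
whose elements are the noncommutative rational functions \cite{Ami,Coh06}.
Free groups are coherent because their subgroups are free, but there is no such theorem here:
Vol\v{c}i\v{c} has shown that the complex free field contains function fields of curves of genus one \cite{Vol}.
Nor can we argue with subalgebras, since a finitely generated subalgebra of a free algebra
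may need infinitely many relations (Example \ref{monoid}).
Schofield has obtained homological restrictions on subfields of free fields \cite[Part II]{Sch},
but to our knowledge their finite presentability has not been settled.

We approach the problem by trading two-sided ideals for one-sided ones.
If $E$ is a subfield of $Q$, then $Q$ is a module over $E\otimes Q^\op$.
We will show that $E$ is finitely presented as soon as this module deforms flatly when all but finitely many of the relations of $E$ are dropped.
For a free field, the flatness comes from Gr\"obner bases for one-sided ideals, which are finite.

\begin{remark}\label{absolute}
If $E$ is a universal localization of $A$, then it is not a proper specialization of any other skew field generated by an image of $A$.
Thus $E$ is the generic point of a component of $A$, but $A$ may have other components as well.
See \cite[Chapter 6]{Coh95} for a discussion of presentations of skew fields in terms of specializations.
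\end{remark}

\subsection{A flatness criterion}
A finitely generated skew field $E$ is a direct limit of local rings $\cO'$, each defined by finitely many of the relations of $E$.
A finitely presented module over $E\otimes Q^\op$ lifts to these local rings,
and we call it {\bf eventually flat} if the lifts become flat over $\cO'$.
Precise definitions appear in Section \ref{sec:approx}, and the following theorem is proved in Section \ref{sec:criterion}.

\begin{theorem}\label{criterion}
Let $E$ be a finitely generated subfield of a skew field $Q$.
Then $Q$ is a finitely presented module over $E\otimes Q^\op$. If this module is eventually flat, then $E$ is finitely presented.
\end{theorem}

\begin{remark}
Recovering a subfield $E$ from the ideal generated by the elements $y\otimes 1-1\otimes y$ is a classical idea; see for example \cite{Swe}.
Our use of flatness is modeled on Grothendieck's generic flatness and spreading out arguments.
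\end{remark}

\subsection{Free fields}
Our first application is proved in Section \ref{sec:free-proof}.

\begin{theorem}\label{free}
Every finitely generated subfield of a free field is finitely presented.
\end{theorem}

We will in fact show that the lifts satisfy a condition stronger than flatness, which we call rigidity (Proposition \ref{free-rigid}).
Flatness alone has a short proof (Remark \ref{short}), but rigidity is what allows us to go further.

\subsection{Mapping tori}
Let $\sigma$ be a $k$-automorphism of a free field $\cU$ on any set of variables.
The skew Laurent polynomial ring $\cU[t^{\pm1};\sigma]$ is a principal ideal domain,
and we call its field of fractions $\cU(t;\sigma)$ the {\bf mapping torus} of $\sigma$.
Our main theorem is proved in Section \ref{sec:torus-proof}.

\begin{theorem}\label{torus}
The skew field $\cU(t;\sigma)$ is coherent. So is any skew field that contains it and has finite dimension over it as a right vector space.
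\end{theorem}

Call a group {\bf free-by-cyclic} if it is a semidirect product of a free group, of any rank, by $\Z$.
If $G$ is torsion free and has a free-by-cyclic subgroup of finite index, then the division closure of $\C G$ in its algebra of affiliated operators
is a skew field $\cD(G)$. When $G$ is itself free-by-cyclic, $\cD(G)$ is the mapping torus of an automorphism of a free field,
and in general it is a finite extension of one \cite{Lin}. We therefore obtain the following result.

\begin{corollary}\label{groups}
If $G$ is torsion free and virtually free-by-cyclic, then $\cD(G)$ is coherent.
\end{corollary}

This applies to the fundamental groups of closed orientable surfaces of positive genus, and to many other one-relator groups \cite{KL}.

\begin{remark}
Feighn and Handel proved that finitely generated subgroups of free-by-cyclic groups are finitely presented \cite{FH}.
Jaikin-Zapirain and Linton proved coherence theorems for one-sided ideals in group algebras \cite{JL},
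and we will use their method in Lemma \ref{coherent}.
These results do not directly address subfields, whose generators are arbitrary rational expressions.
\end{remark}

\subsection{Future work}
We do not know whether the presenting algebra can always be chosen to have a single component in the sense of Remark \ref{absolute},
and we give no bound on the number of relations.
It would also be interesting to extend Corollary \ref{groups} to all torsion free one-relator groups.

\section{Lifting bimodules}\label{sec:lifting}
In this section we recall the facts about localization that we will need, define lifts and rigid modules, and prove Theorem \ref{criterion}.
Unadorned tensor products are over $k$.
An {\bf \boldmath{$(A,R)$}-bimodule} is a left module over $A\otimes R^\op$.
When we call a bimodule free, projective, finitely generated, or finitely presented, we mean over this ring.

\subsection{Universal localization and firs}\label{sec:loc}
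Given a ring $A$ and a set $\Sigma$ of square matrices over $A$, the {\bf universal localization} $A_\Sigma$
is obtained by freely adjoining the entries of an inverse for each matrix in $\Sigma$.
We will use the following four properties. The first three may be found in \cite[Sections 7.1 and 7.2]{Coh06},
and the last in \cite{BD} or \cite[Chapter 4]{Sch}.
\begin{itemize}
\item[(L1)] If $A\to E$ is a map to a skew field generated by the image of $A$, and $\Sigma$ consists of all matrices that become invertible over $E$,
then $A_\Sigma$ is a local ring with residue field $E$.
\item[(L2)] Every element of $A_\Sigma$ is an entry of $L^{-1}b$ for some column $b$ over $A$ and some square matrix $L$ over $A$ that is invertible over $A_\Sigma$.
\item[(L3)] For any matrix $L$ over $A_\Sigma$, there is an identity matrix $I$ such that $L\oplus I = UL_0V$,
where $L_0$ comes from $A$ and $U$ and $V$ are invertible over $A_\Sigma$.
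In particular, every finitely presented $A_\Sigma$-module is induced from a finitely presented $A$-module.
\item[(L4)] We have $A_\Sigma\otimes_A A_\Sigma = A_\Sigma$ and $\Tor_1^A(A_\Sigma,A_\Sigma)=0$. If $A$ is hereditary, then so is $A_\Sigma$.
\end{itemize}

A {\bf fir} is a ring in which every one-sided ideal is free of unique rank. Submodules of free modules over a fir are free.
An $m\times m$ matrix is {\bf full} if it is not a product of an $m\times(m-1)$ matrix and an $(m-1)\times m$ matrix.
The universal localization of a fir at all full matrices is a skew field, called its universal field of fractions \cite[Section 7.5]{Coh06}.

Let $X$ be a set and $F := k\langle X\rangle$ the free algebra.
For any skew field $E$, the ring $E\otimes F^\op\cong E\langle X\rangle$ is a fir \cite[Chapter 2]{Coh06}.
The free field $\cU$ is the universal field of fractions of $F$.
Comparing universal properties shows that $E\otimes \cU^\op$ is a universal localization of $E\otimes F^\op$, so it is hereditary by (L4).

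\subsection{Approximations}\label{sec:approx}
Fix a skew field $E$ with generators $y_1,\ldots,y_s$.
Let $T := k\langle Y_1,\ldots,Y_s\rangle$ map to $E$ by $Y_a\mapsto y_a$, let $\Sigma$ be the set of square matrices over $T$ that become invertible over $E$,
and let $\cO := T_\Sigma$. By (L1), $\cO$ is local with residue field $E$, and we denote its maximal ideal by $\m$.
An {\bf approximation} of $E$ is a ring $\cO' = \cO/I$, where $I\subset\m$ is a finitely generated two-sided ideal.
The approximations form a directed system of local rings with limit $E$.
We say that a statement holds {\bf eventually} if it holds whenever $I$ is sufficiently large.

\begin{lemma}\label{fp}
The skew field $E$ is finitely presented if and only if $\m$ is finitely generated as a two-sided ideal.
\end{lemma}

\begin{proof}
The ring $\cO$ is the direct limit of the finitely presented algebras $T_{\Sigma_0}$ over finite subsets $\Sigma_0\subset\Sigma$.
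If $\m$ is finitely generated, lift its generators to some $T_{\Sigma_0}$, and let $A$ be the quotient by these lifts.
Then $A$ is finitely presented and $A_\Sigma = \cO/\m = E$.

Conversely, let $E$ be a universal localization of a finitely presented algebra $A$. The map $A\to E$ lifts to some $\cO'$.
A matrix over $\cO'$ is invertible if its image over $E$ is, so the lift extends to a section $\iota:E\to\cO'$.
After enlarging $I$, we have $\iota(y_a) = Y_a$ for all $a$.
The quotient map $\cO\to\cO'$ then agrees with the composition $\cO\to E\to\cO'$ on $T$, and therefore on $\cO$. Thus $I=\m$.
\end{proof}

For a left $\cO'$-module $M'$, we call $E\otimes_{\cO'}M' = M'/\m M'$ the {\bf reduction} of $M'$.
Let $R$ be any algebra and $M$ a finitely presented $(E,R)$-bimodule.
A {\bf lift} of $M$ is a finitely presented $(\cO',R)$-bimodule $M'$ with reduction $M$.
When we enlarge $I$, we change the base of $M'$ without changing its name.

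Finitely presented bimodules and the maps between them are described by finitely many matrices satisfying finitely many equations,
and $E\otimes R^\op$ is the direct limit of the rings $\cO'\otimes R^\op$.
It follows that lifts exist, that maps between finitely presented bimodules eventually lift, and that two lifts of a map are eventually equal.
Hence any two lifts of $M$ are eventually isomorphic, and a lift of a finitely generated projective bimodule is eventually projective.
We say that $M$ is {\bf eventually flat} if one lift, and thus every lift, is eventually flat as a left $\cO'$-module.

\subsection{Rigid modules}
We call a left $\cO'$-module $M$ {\bf rigid} if it is flat and has the following property:
whenever $Z$ is flat and $f:M\to Z$ has injective reduction, $f$ is injective with flat cokernel.
We define {\bf eventually rigid} bimodules in the same way as eventually flat ones.

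\begin{lemma}\label{rigid}
The following modules are rigid:
\begin{enumerate}
\item[(i)] an extension of one rigid module by another;
\item[(ii)] a direct limit of rigid modules along maps with injective reductions;
\item[(iii)] a direct sum of rigid modules;
\item[(iv)] a projective module.
\end{enumerate}
\end{lemma}

\begin{proof}
All of these modules are flat. In each case, let $f:M\to Z$ be a map to a flat module with injective reduction.

For (i), suppose that $M_1\subset M$ and $M/M_1$ are rigid.
Since $M/M_1$ is flat, the restriction of $f$ to $M_1$ has injective reduction, so it is injective and $Z/f(M_1)$ is flat.
The induced map $M/M_1\to Z/f(M_1)$ also has injective reduction, so it too is injective with flat cokernel.

For (ii), write $M = \varinjlim M_i$. Each map $M_i\to Z$ has injective reduction, hence is injective with flat cokernel,
and these two properties survive direct limits. Part (iii) follows from (i) and (ii).

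For (iv), suppose first that $M=\cO'$. By the Govorov--Lazard theorem, $Z$ is a direct limit of finitely generated free modules $Z_i$,
and we may assume that $f(1)$ comes from compatible elements $z_i\in Z_i$.
Since $z_i\notin\m Z_i$, one of its coordinates is a unit, so the map $\cO'\to Z_i$ is a split injection.
Passing to the limit shows that $f$ is injective with flat cokernel. By (iii), all free modules are rigid.
If $M\oplus N$ is free, we apply this fact to $f\oplus \operatorname{id}_N$.
\end{proof}

\begin{remark}\label{idempotent}
Flat modules over a local ring need not be rigid. The maximal ideal of a valuation ring with value group $\mathbb{Q}$ is flat and has zero reduction,
but the quotient by this ideal is not flat. Our approximations are not Noetherian, so we must rule out this behavior by hand.
The issue is similar to the difference between homological finiteness and finite presentability for groups \cite{BB}.
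\end{remark}

\subsection{From flatness to finite presentation}\label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
For any ideal $I\subset\m$, let $M_I$ be the $(\cO/I,Q)$-bimodule with one generator $v$ and the $s$ relations $Y_av = vy_a$.
Write $\bar o\in E$ for the image of $o\in\cO$. We claim that
$$ov = v\bar o\qquad\text{for all $o\in\cO$.}$$
The elements with this property form a subalgebra that contains the image of $T$.
If $L\in\Sigma$ and $\mathbf{v}$ is the diagonal matrix with all diagonal entries equal to $v$, then $L\mathbf{v} = \mathbf{v}\bar L$,
and therefore $L^{-1}\mathbf{v} = \mathbf{v}\bar L^{-1}$.
The subalgebra thus contains the entries of $L^{-1}$, and the claim follows.

The claim implies that $M_I = vQ$, so the bimodule map $M_I\to Q$ taking $v$ to $1$ is an isomorphism.
Taking $I=\m$, we see that $Q$ is a finitely presented $(E,Q)$-bimodule.
Taking $I$ finitely generated, we see that $Q$ is its own lift to every approximation.
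If it is flat over $\cO'$, then Lemma \ref{rigid}(iv) says that the natural map $\cO'\to Q$ is injective.
This means that $I=\m$, and we conclude by Lemma \ref{fp}.
\end{proof}

\section{Free fields}\label{sec:free}
We now prove that finitely presented $(E,\cU)$-bimodules are eventually rigid.
Here $E$ is any finitely generated skew field, not necessarily contained in $\cU$.

\subsection{Bimodules over the free algebra}
Both parts of the next lemma use the Schreier technique, and the second part is a theorem of Lewin \cite{Lew}.

\begin{lemma}\label{groebner}
Suppose that $X$ is finite.
\begin{enumerate}
\item[(i)] Every finitely presented $(E,F)$-bimodule has a lift that is free as a left module over every approximation.
\item[(ii)] Every finitely presented left or right $F$-module has a free submodule of finite codimension over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The free bimodule $(E\otimes F)^p$ has a left $E$-basis of {\bf monomials} $e_iw$, where $1\leq i\leq p$ and $w$ is a word.
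Order the monomials by length and then lexicographically. This is a well-order, and it is preserved by right multiplication by words.

Let $M$ be the quotient by finitely many nonzero elements $g_j$, scaled to have leading coefficient $1$.
If $j\neq l$ and $g_j$ has the same leading monomial as $g_lw$, replace $g_j$ with $g_j-g_lw$, and then rescale it or, if it is zero, discard it.
This process terminates, so we may assume that the leading monomial of one $g_j$ is never a prefix of the leading monomial of another.
Call a monomial {\bf normal} if it has none of these leading monomials as a prefix.

Lift each $g_j$ to an element $g_j'\in(\cO\otimes F)^p$ with the same monomials and with leading coefficient $1$.
Consider the family consisting of the products $g_j'w$ and the normal monomials.
Every monomial is the leading term of exactly one member, so this family is a basis for $(\cO\otimes F)^p$ as a left $\cO$-module.
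The quotient by the $g_j'$ is thus free on the normal monomials, and it remains so over every $\cO'$. This proves (i).

For (ii), it suffices by symmetry to treat right modules. Run the same argument with $k$ in place of $E$ and $\cO$,
and choose $d$ at least as large as the length of every leading monomial.
A normal monomial of length at least $d$ remains normal when multiplied on the right by a word.
These monomials therefore span a submodule of finite codimension, which is free on the normal monomials of length $d$.
\end{proof}

\subsection{Submodules of the free field}
A left $F$-module $D$ is called {\bf torsion} if there is an exact sequence $0\to F^m\to F^m\to D\to 0$
in which the first map is given by a matrix that is invertible over $\cU$.
Let $\cS$ be the set of finitely generated left submodules $N\subset\cU$ such that $F\subset N$ and $\cU\otimes_F(N/F)=0$.
The following lemma is standard in the theory of firs, and we include the argument for convenience.

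\begin{lemma}\label{filter}
The set $\cS$ is directed, it contains $F$, and its union is $\cU$. If $N_1\subset N_2$ both lie in $\cS$, then $N_2/N_1$ is torsion.
\end{lemma}

\begin{proof}
Clearly $\cS$ contains $F$ and is closed under sums.
By (L2), any element of $\cU$ is an entry of a column $u = L^{-1}b$.
Let $N$ be generated by $1$ and the entries of $u$.
The equation $Lu=0$ holds in $N/F$, and $L$ is invertible over $\cU$, so $N\in\cS$.

By (L4), we have $\Tor_1^F(\cU,\cU/F)=0$. Since $F$ is hereditary, $\Tor_1^F$ is left exact, so $\Tor_1^F(\cU,N_2/F)=0$.
Let $D := N_2/N_1$. The long exact sequence for $0\to N_1/F\to N_2/F\to D\to 0$ shows that $\Tor_1^F(\cU,D)$ and $\cU\otimes_FD$ both vanish.
Choose an exact sequence $0\to Z\to F^m\to D\to 0$. Then $Z$ is free and $\cU\otimes_FZ\to\cU^m$ is an isomorphism, so $D$ is torsion.
\end{proof}

\subsection{Bimodules over the free field}\label{sec:free-proof}

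\begin{proposition}\label{free-rigid}
Every finitely presented $(E,\cU)$-bimodule is eventually rigid.
\end{proposition}

\begin{proof}
Let $C$ be such a bimodule. A presentation involves only finitely many variables, so $C = C_0\otimes_{\cU_0}\cU$,
where $\cU_0$ is the free field on those variables and $C_0$ is finitely presented.
If $C_0'$ is a lift of $C_0$, then $C_0'\otimes_{\cU_0}\cU$ is a lift of $C$, and as a left module it is a direct sum of copies of $C_0'$.
By Lemma \ref{rigid}(iii), we may assume that $X$ is finite.

We first find a finitely presented $(E,F)$-bimodule $M\subset C$ with $M\otimes_F\cU = C$.
By (L3), we have $C = M_0\otimes_F\cU$ for some finitely presented $(E,F)$-bimodule $M_0$. Let $M$ be the image of $M_0$ in $C$.
The isomorphism $M_0\otimes_F\cU\to C$ factors through a surjection onto $M\otimes_F\cU$, so $M\otimes_F\cU=C$.
Write $M = (E\otimes F)^p/Z$, and note that $Z$ is a free bimodule because $E\otimes F^\op$ is a fir.
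As a right module, $C$ is a sum of copies of $\cU$, so $\Tor_1^F(M,\cU)\subset\Tor_1^F(C,\cU)=0$.
It follows that $Z\otimes_F\cU$ is the kernel of the surjection $(E\otimes\cU)^p\to C$, which is finitely generated.
Thus $Z$ has finite rank, and $M$ is finitely presented.

Let $M'$ be the lift of $M$ given by Lemma \ref{groebner}(i), over any approximation $\cO'$.
We claim that, for every torsion module $D$,
\begin{equation}\label{claim}
\Tor_1^F(M,D) = \Tor_1^F(M',D) = 0\quad\text{and $M'\otimes_FD$ is projective over $\cO'$.}
\end{equation}
Let $L$ be an $m\times m$ matrix that presents $D$ and is invertible over $\cU$.
It acts injectively on $M^m\subset C^m$.
Since $M'$ is free, Lemma \ref{rigid}(iv) implies that $L$ acts injectively on $(M')^m$ with flat cokernel.
This gives the two vanishing statements and shows that $M'\otimes_FD$ is flat.

To prove projectivity, present $M'$ as the cokernel of a map $V_1\otimes F\to V_0\otimes F$, where $V_0$ and $V_1$ are finitely generated free $\cO'$-modules.
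Then $M'\otimes_FD$ is the cokernel of a map $V_1\otimes D\to V_0\otimes D$.
By Lemma \ref{groebner}(ii), we may write $D = D_0\oplus W$, where $D_0$ is a free submodule and $W$ is a finite dimensional subspace.
Dividing first by the image of $V_1\otimes D_0$, we find that
$$M'\otimes_FD\;\cong\;\coker\Big(V_1\otimes W\longrightarrow (M'\otimes_FD_0)\oplus(V_0\otimes W)\Big).$$
This is the quotient of a free $\cO'$-module by a finitely generated submodule, so it is the direct sum of a free module and a finitely presented one.
Finitely presented flat modules are projective, which proves \eqref{claim}.

For $N\in\cS$, Lemma \ref{filter} and \eqref{claim} give an exact sequence
$$0\to M'\to M'\otimes_FN\to M'\otimes_F(N/F)\to 0,$$
and they show that $M'\otimes_FN$ is projective.
For $N_1\subset N_2$ in $\cS$, the map $M'\otimes_FN_1\to M'\otimes_FN_2$ has injective reduction because $\Tor_1^F(M,N_2/N_1)=0$.
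By Lemma \ref{rigid}(ii), the direct limit $M'\otimes_F\cU$ is rigid. This bimodule is a lift of $C$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Rigid modules are flat, so this follows from Theorem \ref{criterion} and Proposition \ref{free-rigid}.
\end{proof}

\begin{remark}\label{short}
For Theorem \ref{free} alone, one can argue more quickly. Since $E\otimes\cU^\op$ is hereditary,
a finitely presented bimodule is the cokernel of an injection between finitely generated projective bimodules,
and a lift of this injection eventually has flat cokernel by Lemma \ref{rigid}(iv).
Remark \ref{idempotent} explains why this argument does not extend to resolutions of length two, which are what we meet in Section \ref{sec:torus}.
\end{remark}

\subsection{An example}

\begin{example}\label{monoid}
Let $X=\{a,b,c,d\}$, and consider the six monomials
$$y_1 = a,\quad y_2 = cd,\quad y_3 = b,\quad y_4 = ac,\quad y_5 = dc,\quad y_6 = db.$$
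They satisfy $y_1y_2^{n+1}y_3 = y_4y_5^ny_6$ for every $n\geq 0$.
Each proper factor of either side represents a word in $X$ with only one expression as a product of the $y_i$.
The ideal of relations is graded by words in $X$, so it needs a generator in degree $a(cd)^{n+1}b$ for every $n$,
and the subalgebra generated by the $y_i$ is not finitely presented.

Once the generators are invertible, two relations suffice. Put $c = y_1^{-1}y_4$ and $d = y_6y_3^{-1}$.
The relation for $n=0$ says that $y_2=cd$, the relation for $n=1$ then says that $y_5=dc$, and these imply all of the others.
\end{example}

\section{Mapping tori}\label{sec:torus}
Fix a finitely generated skew field $E$ and a $k$-automorphism $\sigma$ of $\cU$.
Let $R := \cU[t^{\pm1};\sigma]$ and $Q := \cU(t;\sigma)$.
Our strategy is to cut a subbimodule of $(E\otimes R)^p$ into pieces to which Proposition \ref{free-rigid} applies.

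\subsection{A coherence lemma}
The last paragraph of the following proof is an argument of Jaikin-Zapirain and Linton \cite{JL}.
We will also need two standard facts about free fields \cite{Ami,Coh95}.
First, every full matrix over $F$ becomes invertible under some homomorphism from $F$ to a finite dimensional algebra.
Second, the center of $\cU$ is $k$ when $|X|\geq 2$.

\begin{lemma}\label{coherent}
Every finitely generated subbimodule $J\subset(E\otimes R)^p$ is finitely presented.
\end{lemma}

\begin{proof}
Put $A := E\otimes F^\op$, $\Lambda_0 := E\otimes\cU^\op$, and $\Lambda := E\otimes R^\op$.
Then $\Lambda = \Lambda_0[t^{\pm1};\tau]$ for an automorphism $\tau$ of $\Lambda_0$.
If $|X|\leq 1$, then $\Lambda$ is Noetherian and there is nothing to prove. Assume that $|X|\geq 2$, so that $\Lambda_0$ is simple.

Let $\D_0$ be the universal field of fractions of the fir $A$.
A full matrix over $F^\op$ becomes invertible over $E\otimes W$ for some finite dimensional quotient $W$ of $F^\op$.
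This ring is Artinian, so the matrix is full over it, and hence also over $A$.
We therefore obtain a map $\Lambda_0\to\D_0$, which is injective because $\Lambda_0$ is simple.

Let $\Phi$ be the set of square matrices over $\Lambda_0$ that become invertible under at least one map to a skew field.
If $L\in\Phi$, then the matrix $L_0$ over $A$ provided by (L3) is full, so $L$ is invertible over $\D_0$.
By (L1), $\D_0$ is the residue field of $(\Lambda_0)_\Phi$.
Since $\tau$ preserves $\Phi$, it extends to $\D_0$, and $\Lambda$ embeds in the skew field $\D := \D_0(t;\tau)$.

The ring $\Lambda_0$ is hereditary and $\Lambda$ is free over it,
so the right $\Lambda$-module $\D_0\otimes_{\Lambda_0}\Lambda = \D_0[t^{\pm1};\tau]$ has flat dimension at most one.
The same is true of its Ore localization $\D$.
Moreover, $\Lambda$ has global dimension at most two \cite[Theorem 7.5.3]{MR}.

Choose an exact sequence $0\to P\to\Lambda^q\to J\to 0$.
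Then $P$ is projective, and the kernel of $\D\otimes_\Lambda P\to\D^q$ is $\Tor_2^\Lambda(\D,\Lambda^p/J)=0$.
Thus $\D\otimes_\Lambda P$ is spanned by finitely many elements of $P$.
Realize $P$ as a direct summand of a free module. These elements involve only finitely many coordinates,
and since $\Lambda$ embeds in $\D$, all of the other coordinates vanish on $P$.
Hence $P$ is a direct summand of a free module of finite rank.
\end{proof}

\subsection{Cutting and regluing}
For a right $\cU$-module $N$, write $Nt^i := N\otimes_\cU \cU t^i$, so that $N\otimes_\cU R = \bigoplus_{i\in\Z}Nt^i$.
If $N$ is a bimodule, then $Nt^i$ is isomorphic to $N$ as a left module, and it is a finitely generated projective bimodule whenever $N$ is.

Given bimodule maps $\alpha:N\to B$ and $\beta:Nt\to B$, we define their {\bf amalgam} to be
$$H(\alpha,\beta) := \coker\Big(\alpha\otimes 1-\beta\otimes 1:\;N\otimes_\cU R\longrightarrow B\otimes_\cU R\Big),$$
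where we identify $Nt\otimes_\cU R$ with $N\otimes_\cU R$.
On the summand $Nt^i$, this map has two components: it maps to $Bt^i$ via $\alpha$ and to $Bt^{i-1}$ via $-\beta$.
The next lemma is a linear version of the splitting theorem of Bieri and Strebel \cite{BS};
compare also the Mayer--Vietoris presentations of \cite{Wal}.

\begin{lemma}\label{cut}
Every finitely generated subbimodule $J\subset(E\otimes R)^p$ is isomorphic to an amalgam $H(\alpha,\beta)$
in which $N$ and $B$ are finitely generated projective $(E,\cU)$-bimodules and $\alpha$ and $\beta$ are injective.
\end{lemma}

\begin{proof}
Let $G\subset J$ be a finitely generated $(E,\cU)$-subbimodule that generates $J$.
By Lemma \ref{coherent}, the kernel of $G\otimes_\cU R\to J$ is finitely generated.
After multiplying its generators by powers of $t$, we may assume that they involve only $t^0,\ldots,t^w$ for some $w\geq 1$.
Inside of $J$, put
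$$N := G + Gt+\cdots+Gt^{w-1}\qquad\text{and}\qquad B := G+Gt+\cdots+Gt^w.$$
These are finitely generated subbimodules of a free $(E,\cU)$-bimodule, so they are projective.
Let $\alpha$ and $\beta$ be the inclusions of $N$ and $Nt$ into $B$.

We have natural maps $G\otimes_\cU R\to H(\alpha,\beta)\to J$.
In the amalgam, $g\otimes t^i = gt^i\otimes 1$ for all $g\in G$ and $0\leq i\leq w$.
This implies that the first map is surjective and that it kills our chosen generators for the kernel of the composition.
The second map is therefore an isomorphism.
\end{proof}

\begin{lemma}\label{glue}
Every finitely generated subbimodule $J\subset(E\otimes R)^p$ is eventually rigid.
\end{lemma}

\begin{proof}
Write $J = H(\alpha,\beta)$ as in Lemma \ref{cut}, and choose lifts $\alpha':N'\to B'$ and $\beta':N't\to B'$.
Eventually $N'$ and $B'$ are projective bimodules, and hence projective left $\cO'$-modules.
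By Lemma \ref{rigid}(iv), $\alpha'$ and $\beta'$ are then injective.
Their cokernels are lifts of finitely presented $(E,\cU)$-bimodules, so Proposition \ref{free-rigid} says that they are eventually rigid.
Fix any approximation over which all of these statements hold.

The amalgam $J' := H(\alpha',\beta')$ is a lift of $J$. As a left $\cO'$-module, it is the direct limit of the modules
$$J'_{a,b} := \coker\Big(\bigoplus_{a<i\leq b}N't^i\longrightarrow\bigoplus_{a\leq i\leq b}B't^i\Big)\qquad(a\leq 0\leq b).$$
We have $J'_{0,0} = B'$.
The map $J'_{a,b}\to J'_{a,b+1}$ is a pushout of $\alpha':N't^{b+1}\to B't^{b+1}$,
and the map $J'_{a,b}\to J'_{a-1,b}$ is a pushout of $\beta':N't^a\to B't^{a-1}$.
Each of these maps is therefore injective with rigid cokernel.
By Lemma \ref{rigid}(i), every $J'_{a,b}$ is rigid.
The transition maps have injective reductions because their cokernels are flat, so $J'$ is rigid by Lemma \ref{rigid}(ii).
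\end{proof}

\subsection{Subfields of mapping tori}\label{sec:torus-proof}

\begin{proposition}\label{torus-flat}
Every finitely presented $(E,Q)$-bimodule is eventually flat.
\end{proposition}

\begin{proof}
Let $C$ be such a bimodule. Clearing denominators on the right in each of its relations, we may write $C = M\otimes_RQ$,
where $M = (E\otimes R)^p/J$ and $J$ is finitely generated.
By Lemmas \ref{coherent} and \ref{glue}, the inclusion of $J$ eventually lifts to a map $J'\to(\cO'\otimes R)^p$ with $J'$ rigid.
This map has injective reduction, so its cokernel $M'$ is flat over $\cO'$.
Since $Q$ is flat as a left $R$-module, $M'\otimes_RQ$ is also flat over $\cO'$, and it is a lift of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Let $\widetilde Q\supset Q$ be a skew field of finite right dimension over $Q$, possibly equal to $Q$,
and let $E\subset\widetilde Q$ be finitely generated.
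Choose a lift of the $(E,\widetilde Q)$-bimodule $\widetilde Q$.
Since $\cO'\otimes\widetilde Q$ is a free $(\cO',Q)$-bimodule of finite rank, this lift remains finitely presented when we restrict the right action to $Q$.
By Proposition \ref{torus-flat}, it is eventually flat over $\cO'$.
Theorem \ref{criterion} now implies that $E$ is finitely presented.
\end{proof}

\subsection{Examples}
Our first example shows that Theorem \ref{torus} is not limited to group algebras, and our second shows that coherence is not automatic.

\begin{example}
Let $X=\{x,y\}$, fix $r\geq 1$, and let $\sigma$ be the Kontsevich automorphism
$$x\mapsto xyx^{-1},\qquad y\mapsto(1+y^r)x^{-1}.$$
It preserves neither the free algebra nor the free group algebra on $x$ and $y$.
Theorem \ref{torus} still applies, so any finite collection of rational expressions in $x$, $y$, and $t$ generates a finitely presented subfield of $\cU(t;\sigma)$.
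\end{example}

\begin{example}\label{wreath}
Let $K := k(a_i\mid i\in\Z)$ be the commutative rational function field, let $\rho$ be the shift $a_i\mapsto a_{i+1}$, and let $E := K(t;\rho)$.
This is the Ore field of fractions of the group algebra of $\Z\wr\Z$, and it is generated by $a_0$ and $t$.
The group $\Z\wr\Z$ embeds in Baumslag's finitely presented torsion free metabelian group \cite{Bau}, whose group algebra is also an Ore domain.
Thus $E$ is a subfield of a finitely presented skew field. We claim that $E$ is not finitely presented.

For $j\geq 1$, let $c_j\in\m$ be the additive commutator of $a_0$ and $t^ja_0t^{-j}$.
The quotient of $\cO$ by all of the $c_j$ receives a map from the group algebra under which every nonzero element becomes a unit.
It therefore receives a map from $E$ that respects the generators, and as in Lemma \ref{fp} we conclude that the $c_j$ generate $\m$.

Fix $n\geq 1$, and define an associative product on $K_n := K[\epsilon]/(\epsilon^2)$ by
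$$f*g := fg+\epsilon\sum_{i\in\Z}\frac{\partial f}{\partial a_i}\,\frac{\partial g}{\partial a_{i+n}}.$$
This product is invariant under $\rho$. The skew Laurent series ring $K_n((t;\rho))$ is local and its residue field contains $E$,
so it receives a map from $\cO$. This map takes $c_n$ to $\epsilon$ and every other $c_j$ to zero.
Hence $\m$ is not finitely generated, and the claim follows from Lemma \ref{fp}.
\end{example}

\end{document}
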